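\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LV}{\textsc{LVND}\xspace}
\newcommand{\HV}{\textsc{HVND}\xspace}
\newcommand{\GT}{\textsc{Grid Tiling}\xspace}
\newcommand{\dig}{\operatorname{dig}}

\title{Hardness of Power Network Design: One Grid and Two Trees Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In power network design, several Steiner trees with a common root have to cover a set $T$ of terminals. Each tree pays for its own cable, but an edge has to be dug only once. Hamm, Jansen and Motiei proved that this problem is W[1]-hard on planar graphs when parameterized by the number of terminals and trees. They gave one reduction for the low-voltage version, in which the depth of the trees is bounded, and a much longer one for the high-voltage version, in which it is not.

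We give a short proof of both theorems, including their lower bounds under the Exponential Time Hypothesis. We use one grid for both problems, and each problem needs only an elementary argument about a single tree in that grid. The proof also lowers the number of trees in the high-voltage theorem from four to two, which is best possible unless FPT${}={}$W[1].
\end{abstract}

\section{Introduction}

A minimum Steiner tree on a terminal set $T$ can be computed in time $3^{|T|}$ times a polynomial~\cite{DW71}. Hamm, Jansen and Motiei~\cite{HJM26} recently showed that fixed-parameter tractability is lost when several trees can share part of their costs, even in undirected planar graphs. The purpose of this paper is to give a simple proof of their hardness results.

\subparagraph*{Background and Motivation}
The problems in~\cite{HJM26} model the cables that run from a transformer station to its consumers. Each cable forms a tree and can carry a limited load. At low voltage, losses also limit how far from the station a consumer may be, measured along the cable. Two cables that follow the same street fit into one trench, so the best route for one tree depends on the routes of the others.

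\subparagraph*{Problem Statement}
For a weight function $w$ on edges and a subgraph $H$, let $w(H)$ be the total weight of $E(H)$. The \emph{depth} of a tree rooted at $r$ is the largest length of a path in it that starts at $r$. The following problem was defined in~\cite{HJM26}.

\begin{quote}
\textsc{Low-voltage Network Design} (\LV)

\textbf{Instance:} An undirected graph $G$, lengths $\ell\colon E(G)\to\mathbb N_0$, digging costs $\dig\colon E(G)\to\mathbb N_0$, a root $r$, a set $T$ of terminals of degree one with positive integer demands, and integers $\alpha,\beta,\lambda,t$. All numbers are given in unary.

\textbf{Question:} Are there trees $H_1,\dots,H_t\subseteq G$ rooted at $r$ that together cover $T$, each of depth at most $\lambda$ and containing terminals of total demand at most $\alpha$, whose \emph{cost} $\sum_i\ell(H_i)+\dig(\bigcup_i H_i)$ is at most $\beta$?
\end{quote}

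\noindent
\textsc{High-voltage Network Design} (\HV) is the same problem with $\lambda=\infty$.

\subparagraph*{Our Contribution}
We prove that, for every fixed $t\ge2$, both problems are W[1]-hard on planar graphs when parameterized by $|T|$. Under the Exponential Time Hypothesis (ETH), the exponent of the running time cannot be $o(|T|)$ for \LV (Theorem~\ref{thm:lv}), nor $o(\sqrt{|T|})$ for \HV (Theorem~\ref{thm:hv}). These are the two hardness theorems of~\cite{HJM26}, where they are proved with $t=2$ and $t=4$, respectively. We do not revisit the algorithms of that paper.

As in~\cite{HJM26}, we reduce from \GT, and one tree selects rows of a grid while another selects columns. The simplification comes from separating the roles of the two edge weights. The digging costs encode the \GT instance. The lengths do not depend on its sets, and their only job is to make every shortest feasible tree follow straight lines. Once the lengths are scaled up, each tree has to be shortest on its own, so its shape can be determined without looking at the other tree. For \LV, the depth bound then gives straight lines almost immediately.

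The larger gain is for \HV. The reduction in~\cite[Section~4.2]{HJM26} starts from a regular variant of \GT and uses cell gadgets and connector gadgets. It doubles each tree to keep it from changing rows or columns, and its analysis takes ten claims, several of them exchange arguments. We replace all this by two observations. First, we cut the grid into blocks joined by long edges. The blocks that one tree must visit are adjacent in the pattern of a tree, so counting long edges determines its route. Second, a tree that enters a block at height $x$, leaves at height $x'$, and visits the bottom corner has vertical extent at least $\max(x,x')$, and
\[
2\max(x,x')=x+x'+|x-x'|.
\]
We cancel $x+x'$ by adjusting the lengths of the entering and leaving edges. What remains is a penalty for changing rows, which applies to a single tree.

\subparagraph*{Related Work}
Besides the overall plan, we take three devices from~\cite{HJM26}: demands that dictate which tree serves which terminal, two auxiliary roots behind long edges, and, for \HV, terminals inside the grid. \GT is due to Marx~\cite{Marx07}. Chitnis, Feldmann, Hajiaghayi and Marx~\cite{CFHM20} used horizontal and vertical paths of equal weight that save one unit at admissible crossings to prove hardness of \textsc{Directed Steiner Network}. Their edge weights also depend linearly on the index of the path. Splitting grid vertices into edges appears in the work of Chitnis~\cite{Chitnis23} on disjoint paths, who attributes it to Chitnis, Feldmann and Such\'y~\cite{CFS19}. Our estimate inside a block is the classical half-perimeter bound for rectilinear Steiner trees~\cite{Hanan66}. The only result that our reductions use without proof is the hardness of \GT.

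\subparagraph*{Organization}
Section~\ref{sec:prelim} introduces \GT and deals with the demands. Section~\ref{sec:hard} describes the grid and proves the two theorems. Section~\ref{sec:concl} contains a remaining question.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. An instance of \GT consists of sets $S_{i,j}\subseteq[n]\times[n]$ for $i,j\in[k]$. A \emph{solution} is a choice of $a_1,\dots,a_k,b_1,\dots,b_k\in[n]$ with $(a_i,b_j)\in S_{i,j}$ for all $i,j$.

\begin{theorem}[{\cite[Theorem 14.28]{CFK15}}]\label{thm:gt}
\GT is W[1]-hard parameterized by $k$. Under the ETH, it has no algorithm with running time $g(k)\cdot n^{o(k)}$ for any computable function $g$.
\end{theorem}

The next lemma allows us to forget about demands and to work with two trees that must contain prescribed vertices.

\begin{lemma}\label{lem:demands}
Fix $t\ge2$. Let $G,\ell,\dig,r,\beta,\lambda$ be given, together with sets $R,R'\subseteq V(G)$ of the same size $s\ge1$. By attaching $2s+t-2$ pendant terminals of demand at most $\alpha=s^2$, we obtain an instance with $t$ trees that is a yes-instance if and only if $G$ has two trees rooted at $r$, of depth at most $\lambda$ and cost at most $\beta$, one containing $R$ and the other containing $R'$.
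\end{lemma}

\begin{proof}
Attach a red terminal to each vertex of $R$, a blue terminal to each vertex of $R'$, and $t-2$ white terminals to $r$, by edges of length and digging cost $0$. White terminals have demand $\alpha$ and blue terminals have demand $s$. One red terminal has demand $\alpha-s+1$ and the others have demand $1$. The red demands sum to $\alpha$, as do the blue ones, so two trees as in the statement extend to a solution.

Conversely, in any solution each white terminal fills a tree by itself, which leaves two trees for the rest. The one containing the red terminal of demand $\alpha-s+1$ has no room for a blue terminal. So the other contains all blue terminals and has no room for a red one. Deleting the terminals from these two trees gives the required trees in $G$.
\end{proof}

\section{Hardness results}\label{sec:hard}

Fix $t\ge2$ and an instance $(S_{i,j})_{i,j\in[k]}$ of \GT. The two reductions use the same graph and the same digging costs.

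\subsection{The common construction}

\paragraph*{The graph $G$.}
Take a square grid with $N=2k(n+1)$ rows and $N$ columns. Index the rows from bottom to top, and the columns from left to right, by the pairs $(I,x)\in[2k]\times\{0,\dots,n\}$ in lexicographic order. We call $x$ the \emph{offset} of the row or column. Add the following \emph{outer vertices}, where $i,j$ range over $[k]$ and $a,b$ over $[n]$:
\begin{itemize}
\item a vertex $u$ adjacent to the left ends of all rows $(2i,a)$, and for each $i$ a vertex $z_i$ adjacent to the right ends of the rows $(2i,1),\dots,(2i,n)$;
\item a vertex $u'$ adjacent to the bottom ends of all columns $(2j,b)$, and for each $j$ a vertex $z'_j$ adjacent to the top ends of the columns $(2j,1),\dots,(2j,n)$;
\item the root $r$, adjacent to $u$ and $u'$.
\end{itemize}
We call the edges between outer vertices and the grid \emph{fan edges}, and reserve the words \emph{horizontal} and \emph{vertical} for the edges of the square grid.

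Now split each grid vertex $v$ into two vertices $v^-,v^+$ joined by an edge, called a \emph{crossing edge}. The edges that left $v$ to the left or downwards go to $v^-$, and those that left it to the right or upwards go to $v^+$. Both copies belong to the row and the column of $v$. The resulting graph $G$ is planar (Figure~\ref{fig}), and each row and each column induces a path in it. Reflection in the diagonal is an automorphism of $G$ that fixes $r$ and exchanges rows with columns.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8,dot/.style={circle,fill,inner sep=1.3pt}]
\begin{scope}[shift={(-6.2,2.2)}]
\draw[red,thick] (-1.2,0)--(0,0) (0.6,0.6)--(1.8,0.6);
\draw[blue,thick] (0,-1.2)--(0,0) (0.6,0.6)--(0.6,1.8);
\draw[violet,very thick] (0,0)--(0.6,0.6);
\node[dot,label=below left:$v^-$] at (0,0) {};
\node[dot,label=above right:$v^+$] at (0.6,0.6) {};
\end{scope}
\foreach \i in {0,...,3} \foreach \j in {0,...,3}
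  \draw[gray!50,fill=gray!10] (1.4*\j,1.4*\i) rectangle ++(1,1);
\draw[red,thick] (-1,-1)--(-1,3.3)--(0,2.1)--(5.2,2.1)--(6,1.9)
  (-1,3.3)--(0,4.6)--(5.2,4.6)--(6,4.7);
\draw[blue,thick] (-1,-1)--(3.3,-1)--(1.9,0)--(1.9,5.2)--(1.9,6)
  (3.3,-1)--(5,0)--(5,5.2)--(4.7,6);
\foreach \j in {0,...,3}{
  \draw[red,thick] (1.4*\j,1.4)--(1.4*\j,2.1) (1.4*\j,4.2)--(1.4*\j,4.6);
  \draw[blue,thick] (1.4,1.4*\j)--(1.9,1.4*\j) (4.2,1.4*\j)--(5,1.4*\j);
  \node[dot] at (1.4*\j,1.4) {}; \node[dot] at (1.4*\j,4.2) {};
  \node[dot] at (1.4,1.4*\j) {}; \node[dot] at (4.2,1.4*\j) {};}
\node[dot,label=left:$r$] at (-1,-1) {};
\node[dot,label=left:$u$] at (-1,3.3) {};
\node[dot,label=below:$u'$] at (3.3,-1) {};
\node[dot,label=right:$z_1$] at (6,1.9) {};
\node[dot,label=right:$z_2$] at (6,4.7) {};
\node[dot,label=above:$z'_1$] at (1.9,6) {};
\node[dot,label=above:$z'_2$] at (4.7,6) {};
\end{tikzpicture}
\caption{Left: a row and a column share one crossing edge. Right: the two trees for $k=2$. The gray blocks and the short branches to their corners matter only for \HV.}
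\label{fig}
\end{figure}

\paragraph*{Wires and digging costs.}
For $i\in[k]$ and $a\in[n]$, let $P_{i,a}$ be the path from $u$ along row $(2i,a)$ to $z_i$. Likewise, let $Q_{j,b}$ be the path from $u'$ along column $(2j,b)$ to $z'_j$. We call these paths \emph{wires}. Parallel wires are edge-disjoint, while $P_{i,a}$ and $Q_{j,b}$ share exactly one edge.

Give this shared edge digging cost $1$ if $(a,b)\in S_{i,j}$, and $0$ otherwise. Each wire has $kn$ shared edges, so we can choose the digging cost of its first edge to make the total on the wire exactly $kn$. All remaining edges have digging cost $0$ and are called \emph{free}. The set of free edges is invariant under reflection. For any choice of $a_i,b_j\in[n]$ we have
\begin{equation}\label{eq:dig}
\dig\Bigl(\bigcup_{i}P_{i,a_i}\cup\bigcup_{j}Q_{j,b_j}\Bigr)
=2k^2n-\bigl|\{(i,j):(a_i,b_j)\in S_{i,j}\}\bigr|.
\end{equation}
This is at most $\Delta:=2k^2n-k^2$ if and only if the choice solves \GT.

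\paragraph*{Lengths.}
It remains to make the trees follow wires. We need the following property, which concerns just one tree.

\begin{definition}
Let $\ell$ be a length function on $G$ that is invariant under reflection, and let $R\subseteq V(G)$, $\lambda\in\mathbb N\cup\{\infty\}$ and $\ell^*\in\mathbb N$. A tree is \emph{feasible} if it is rooted at $r$, contains $R$, and has depth at most $\lambda$. The tuple $(\ell,R,\lambda,\ell^*)$ is \emph{rigid} if the following hold.
\begin{itemize}
\item[(A)] For all $a_1,\dots,a_k\in[n]$, some feasible tree of length $\ell^*$ consists of $P_{1,a_1},\dots,P_{k,a_k}$ and free edges.
\item[(B)] Every feasible tree of length at most $\ell^*$ has length exactly $\ell^*$ and contains $P_{1,a_1},\dots,P_{k,a_k}$ for some $a_1,\dots,a_k\in[n]$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:reduction}
Given a rigid tuple whose finite numbers are bounded by a polynomial in $kn$, we can construct in polynomial time a planar instance with $t$ trees and $2|R|+t-2$ terminals that is equivalent to the \GT instance. It is an instance of \LV if $\lambda<\infty$, and of \HV otherwise.
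\end{lemma}

\begin{proof}
Let $R'$ be the reflection of $R$, and let $M=\Delta+1$. Apply Lemma~\ref{lem:demands} with lengths $M\ell$, depth bound $M\lambda$ and budget $\beta=2M\ell^*+\Delta$. The result is planar and all its numbers are polynomial in $kn$. It is a yes-instance if and only if there are a feasible tree $H$ and a reflection $H'$ of a feasible tree such that
\begin{equation}\label{eq:cost}
M\bigl(\ell(H)+\ell(H')\bigr)+\dig(H\cup H')\le 2M\ell^*+\Delta.
\end{equation}
Given a solution of \GT, apply (A) to the $a_i$, and apply it to the $b_j$ and reflect. By~\eqref{eq:dig}, the two trees satisfy~\eqref{eq:cost}.

Conversely, \eqref{eq:cost} implies $\ell(H)+\ell(H')\le2\ell^*$ because $\Delta<M$. By (B), both lengths equal $\ell^*$, the tree $H$ contains wires $P_{1,a_1},\dots,P_{k,a_k}$, and $H'$ contains wires $Q_{1,b_1},\dots,Q_{k,b_k}$. Now \eqref{eq:cost} says that $\dig(H\cup H')\le\Delta$, so by~\eqref{eq:dig} the $a_i$ and $b_j$ solve \GT.
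\end{proof}

\subsection{W[1]-hardness of \textsc{Low-voltage Network Design}}

\begin{theorem}\label{thm:lv}
For every fixed $t\ge2$, \LV on planar graphs is W[1]-hard parameterized by $|T|$. Under the ETH, it cannot be solved in time $f(|T|,t)\cdot(|V(G)|\cdot\lambda)^{f'(t)\cdot o(|T|)}$ for any computable functions $f,f'$.
\end{theorem}

\begin{proof}
Give length $0$ to crossing edges and length $1$ to horizontal and vertical edges. Fan edges have length $2N$ if they are incident with $u$ or $u'$, and length $N$ otherwise. Thus every wire has length $W=4N-1$. The edges $ru$ and $ru'$ have length $X=4kN$. We show that $\ell$ forms a rigid tuple with
\[
R=\{u,z_1,\dots,z_k\},\qquad \lambda=X+W,\qquad \ell^*=X+kW.
\]
For (A), take the chosen wires together with the edge $ru$.

For (B), let $H$ be feasible with $\ell(H)\le\ell^*$. Since $\ell^*<2X$, it contains only one of $ru$ and $ru'$. If this edge were $ru'$, the path in $H$ from $r$ to $u$ would use fan edges at both $u'$ and $u$, and so have length at least $X+4N>\lambda$. Hence it is $ru$, and for each $i$ the path in $H$ from $u$ to $z_i$ has length at most $W$. The first and last edge of this path contribute $3N$. The part between them has length at most $N-1$, so it uses no fan edge and stays in the grid. It leads from the first column to the last, which takes $N-1$ horizontal edges and leaves no room for a vertical one. The path is therefore a wire $P_{i,a_i}$. These $k$ wires and $ru$ already have length $\ell^*$, which proves (B).

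Lemma~\ref{lem:reduction} now gives a reduction with $|T|=2k+t$ in which the number of vertices and the depth bound are polynomial in $kn$. An algorithm with the stated running time would solve \GT in time $g(k)\cdot n^{o(k)}$, so both assertions follow from Theorem~\ref{thm:gt}.
\end{proof}

\subsection{W[1]-hardness of \textsc{High-voltage Network Design}}

Without a depth bound, a tree could cross the grid once and then branch out to $z_1,\dots,z_k$. We prevent this by making it visit every block that its wires are meant to pass through.

\begin{theorem}\label{thm:hv}
For every fixed $t\ge2$, \HV on planar graphs is W[1]-hard parameterized by $|T|$. Under the ETH, it cannot be solved in time $f(|T|,t)\cdot|V(G)|^{f'(t)\cdot o(\sqrt{|T|})}$ for any computable functions $f,f'$.
\end{theorem}

\begin{proof}
For $I,J\in[2k]$, the \emph{block} $B_{I,J}$ is the subgraph induced by the vertices that lie in one of the rows $(I,\cdot)$ and one of the columns $(J,\cdot)$. Its \emph{corner} is $v^-$, where $v$ is the grid vertex in row $(I,0)$ and column $(J,0)$. A \emph{cluster} is a block or a single outer vertex, and a \emph{link} is an edge between different clusters. Let $\lambda=\infty$ and
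\[
R=\{u,z_1,\dots,z_k\}\cup\{\text{the corner of }B_{2i,J}: i\in[k],\,J\in[2k]\},
\]
and put $s=|R|=2k^2+k+1$. Call the $s+1$ clusters that meet $R\cup\{r\}$ \emph{marked}. Blocks $B_{I,J}$ with odd $I$ are unmarked, so the adjacencies between marked clusters form a tree with $s$ edges. It consists of the edge $ru$ and the $k$ branches
\begin{equation}\label{eq:branch}
u,\;B_{2i,1},\;B_{2i,2},\;\dots,\;B_{2i,2k},\;z_i\qquad(i\in[k]).
\end{equation}

\paragraph*{$\ell$ and $\ell^*$.}
Inside a block, crossing edges have length $0$ and all other edges have length $2$. A link that leaves a block along a row or column of offset $x$ pays a \emph{toll} of $n-x$ at that block. The length of a link is $L:=8k^2n+1$ plus the tolls at those of its ends that lie in blocks. These lengths are invariant under reflection. Let $\ell^*=sL+8k^2n$.

Given a tree $H$, the \emph{charge} of a block is the length of the edges of $H$ inside it plus the tolls that the links of $H$ pay at it. Thus $\ell(H)$ is $L$ times the number of links in $H$, plus the sum of all charges.

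\paragraph*{Proof of (A).}
Take $ru$ and the wires $P_{i,a_i}$. In each block $B_{2i,J}$, add the path that runs up the leftmost column from the corner until it meets $P_{i,a_i}$. Its edges are free, since no wire follows a column of offset $0$. This gives a feasible tree with $s$ links. Each of the $2k^2$ marked blocks has charge $2n+2a_i+2(n-a_i)=4n$, so the length is $\ell^*$.

\paragraph*{Proof of (B).}
Let $H$ be feasible with $\ell(H)\le\ell^*$. Since $\ell^*<(s+1)L$, it has at most $s$ links. Deleting them leaves at most $s+1$ components, each inside one cluster. But $H$ meets all $s+1$ marked clusters. So there is exactly one component in each marked cluster and none elsewhere. As $H$ is connected and the marked clusters are adjacent in the pattern of a tree, $H$ has exactly one link between any two adjacent marked clusters.

Consider a marked block. The part of $H$ inside it is a tree $K$, and exactly two links of $H$ end in it. One ends at a vertex $p$ of the leftmost column, and the other at a vertex $p'$ of the rightmost column. Let $x$ and $x'$ be the offsets of the rows of $p$ and $p'$. The tree $K$ contains $p$, $p'$ and the corner. It therefore has at least $n$ horizontal edges, and a vertical edge between any two consecutive rows with offsets in $\{0,\dots,\max(x,x')\}$. The charge of the block is thus at least
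\begin{equation}\label{eq:charge}
2n+2\max(x,x')+(n-x)+(n-x')=4n+|x-x'|.
\end{equation}
Summing over the marked blocks gives $\ell(H)\ge sL+8k^2n=\ell^*$. Hence $\ell(H)=\ell^*$, and every marked block has charge exactly $4n$.

By~\eqref{eq:charge}, this means that $x=x'$ and that $K$ has no vertical edges other than those we counted. In particular, $K$ has at most one edge between any two consecutive rows. The path in $K$ from $p$ to $p'$ starts and ends in the same row, so it uses an even number of edges between any two consecutive rows, and hence none. It follows that along each branch~\eqref{eq:branch}, the path in $H$ from $u$ to $z_i$ never changes rows. It is therefore a wire $P_{i,a_i}$, which proves (B).

\medskip
Lemma~\ref{lem:reduction} now gives a polynomial-time reduction with $|T|=4k^2+2k+t$. Since $\sqrt{|T|}=O(k)$, both assertions follow from Theorem~\ref{thm:gt}.
\end{proof}

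\begin{remark}
The edges of length or digging cost $0$ are only a convenience. In the final instance, let $C=(t+1)|E(G)|+1$. Replace each length and each digging cost $w$ by $Cw+1$, and replace $\beta$ and $\lambda$ by $C\beta+C-1$ and $C\lambda+C-1$. The added units contribute less than $C$ to any cost or depth, so the solutions do not change. Both theorems thus hold with positive weights as well.
\end{remark}

\section{Conclusion}\label{sec:concl}

Both hardness theorems for power network design follow from one grid in which shortest feasible trees are forced to be straight. For $t=1$, \HV amounts to checking the total demand and solving \textsc{Steiner Tree} with weights $\ell+\dig$, which is fixed-parameter tractable~\cite{DW71}. Theorem~\ref{thm:hv} shows that hardness begins with the second tree.

The bound of Theorem~\ref{thm:lv} is matched by an algorithm in~\cite{HJM26}. We do not know whether Theorem~\ref{thm:hv} is tight. Can \HV on planar graphs be solved in time $f(|T|)\cdot|V(G)|^{O(\sqrt{|T|})}$ for each fixed $t$?

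\end{document}
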